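# The exact second-order key length for Gaussian sources, attained by deterministic lattice hashing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ling, Luzzi and Bloch showed that a nested-lattice protocol extracts a secret key from Gaussian sources at a rate within 1/2 nat of capacity. They later reached the optimal rate using a dither and randomized rounding. We determine the optimal key length up to $o(\sqrt n)$, for every public rate and all error and leakage levels $\varepsilon,\delta>0$ with $\varepsilon+\delta<1$. The converse holds for all one-way protocols. The optimum is attained by a deterministic, undithered lattice protocol in which Alice rescales her observation according to its norm. With unlimited public rate and an informed eavesdropper, the $\sqrt n$ term lies strictly between the standard achievability and converse expressions.

## 1. Model and previous results

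Alice, Bob and Eve observe $X,Y,Z\in\mathbb R^n$. The coordinate triples are i.i.d., centred and jointly Gaussian, with $|\rho_{xz}|<|\rho_{xy}|<1$. Scale $X$ to unit variance, and replace $Y,Z$ by $\mathbb E[X|Y]$ and $\mathbb E[X|Z]$. Then
$$X=Y+W_1=Z+W_2,\qquad W_i\sim\mathcal N(0,c_iI),\qquad 0<c_1<c_2\le1,$$
where $c_1=1-\rho_{xy}^2$, $c_2=1-\rho_{xz}^2$, $W_1$ is independent of $Y$, and $W_2$ is independent of $Z$.

In a *one-way protocol*, Alice computes from $X$ a public message $S$ and a key $K$, in finite sets $\mathcal S$ and $\mathcal K$. Bob computes $\hat K$ from $(S,Y)$. Private randomness is allowed. So is a free public seed, such as a dither, which is independent of the source and is part of Eve's view.

The *error* is $\mathbb P(\hat K\ne K)$. The *leakage* is the total variation distance $\frac12\|P_{KSZ}-\mathrm{Unif}_{\mathcal K}\times P_{SZ}\|_1$. For $R\in(0,\infty]$, let $M^*(n,R,\varepsilon,\delta)$ be the largest $|\mathcal K|$ possible with $\log|\mathcal S|\le nR$, error at most $\varepsilon$ and leakage at most $\delta$.

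Logarithms are natural, $Q$ is the standard normal tail, and $\phi_v$ is the density of $\mathcal N(0,vI_n)$. Put
$$q=\frac{c_1}{e^{2R}-1}\quad(q=0\text{ if }R=\infty),\qquad C(R)=\frac12\log\frac{c_2+q}{c_1+q}.$$

**First order.** Watanabe and Oohama [2] proved that the optimal key rate is $C(R)$. The lattice protocol of Ling, Luzzi and Bloch [1] was shown to reach $C(\infty)-\frac12$. Luzzi, Ling and Bloch [3] then obtained key length $nC(R)-o(n)$ with lattices, using a public dither and randomized rounding.

**Second order.** The standard bounds for unlimited public rate are in Hayashi, Tyagi and Watanabe [4], stated for discrete sources. Evaluated on our source, the $\sqrt n$ terms of the one-way achievability bound and of the converse are, respectively,
$$-\sqrt{n/2}\,\big(Q^{-1}(\varepsilon)+Q^{-1}(\delta)\big)\qquad\text{and}\qquad-\sqrt{n(1-c_1/c_2)}\;Q^{-1}(\varepsilon+\delta).\tag{1}$$
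The protocol that attains the converse in [4] is interactive, and that paper leaves open what one-way protocols can do. Recent one-way achievability bounds still have two separate Gaussian terms [5]. For limited public rate, Hentilä, Shkel and Koivunen [6] give second-order inner and outer bounds. Cao [7] lists reliable key generation among the problems whose second-order bounds do not match. To my knowledge, the $\sqrt n$ term in the present model was not known for any $R$.

## 2. Results

Let $T,N$ be independent standard normal variables, and put
$$\kappa_i=\frac{c_i}{c_i+q},\qquad \tau_i^2=(1-c_i)\Big(1+c_i+\frac{2q}{c_i}\Big).$$
Note that $\tau_1>\tau_2\ge0$. For measurable $a:\mathbb R\to\mathbb R$ and $L\in\mathbb R$, define
$$\varepsilon(a)=\mathbb P\big(c_1T+\tau_1N>a(T)\big),\qquad \delta_L(a)=\mathbb P\big(c_2T+\tau_2N<a(T)+L\big),$$
$$L^*=\sup\{L:\ \varepsilon(a)\le\varepsilon\text{ and }\delta_L(a)\le\delta\text{ for some }a\}.$$

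A *lattice protocol* uses a chain $\Lambda_3\subset\Lambda_2\subset\Lambda_1$, as in [1]. Alice maps $X$ to a point $\lambda\in\Lambda_1$. She sends the coset representative $S=\lambda\bmod\Lambda_2$ and keeps $K=(\lambda-S)\bmod\Lambda_3$. Bob estimates $\lambda$ by the point of $S+\Lambda_2$ nearest to $Y$. We consider two rules for choosing $\lambda$. Write $T_n=(|X|^2-n)/\sqrt{2n}$.

* **Plain rule** (that of [1]). The point $\lambda$ is the point of $\Lambda_1$ nearest to $X$.
* **Adaptive rule.** Fix a measurable function $a$ taking finitely many values, and let $\zeta=1-a(T_n)/\sqrt{2n}$. The point $\lambda$ is the point of $\Lambda_1$ nearest to $\zeta X$ in the slab $|\langle\lambda-\zeta X,X\rangle|\le|X|\sqrt{q/n}$, or $0$ if there is none. When $R=\infty$, the rule is run with $q=1/n$.

Ties are broken lexicographically. Neither rule uses any randomness.

**Theorem 1.** Let $R\in(0,\infty]$ and $\varepsilon,\delta>0$ with $\varepsilon+\delta<1$. Then $L^*$ is finite and
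$$\boxed{\ \log M^*(n,R,\varepsilon,\delta)=nC(R)+\kappa_2\sqrt{n/2}\;L^*+o(\sqrt n).\ }$$
Lattice protocols with the adaptive rule attain this expansion.

**Proposition 2.** With $s_i=(c_i^2+\tau_i^2)^{1/2}$, we have
$$L^*>-s_1Q^{-1}(\varepsilon)-s_2Q^{-1}(\delta).$$
If $R=\infty$ and $c_2<1$, then also $L^*<-\sqrt{2(1-c_1/c_2)}\,Q^{-1}(\varepsilon+\delta)$.

For $R=\infty$ we have $s_i=\kappa_i=1$. So when $c_2<1$, neither expression in (1) is tight for one-way protocols.

The same analysis shows that the half-nat loss in [1] is not a property of its protocol.

**Theorem 3.** Let $0<R<\infty$ and $R_K<C(R)$. There are lattice protocols with public rate at most $R$ and key rate at least $R_K$ for which
$$\mathbb P(\hat K\neq K),\qquad \log|\mathcal K|-H(K),\qquad I(K;S,Z)$$
are all exponentially small in $n$. One may use the adaptive rule with $a\equiv0$. If $R>\frac12\log(1+c_1)$, one may use the plain rule, that is, the unmodified protocol of [1].

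As in [1,3], the lattices come from an existence argument, and no claim is made about computational cost.

**Credit for methods.** Adapting a code to the observed fluctuation of the source is an idea from second-order source coding [8,7]. The secrecy bound uses the collision argument of the leftover hash lemma [9]. Reverse hypercontractivity was developed as a converse tool in [10]. The Gaussian Poincaré inequality was applied to information densities in [11,12]. Section 5.4 is related in spirit to Tan's converse for the Gaussian broadcast channel [13] and to martingale proofs of entropic stability [14].

## 3. The constant $L^*$

For $\theta\in[0,1]$ define
$$G_\theta(d)=\inf_{u\in\mathbb R}\big\{\theta\,\mathbb P(\tau_1N>u)+(1-\theta)\,\mathbb P(\tau_2N>d-u)\big\},\qquad F_\theta(L)=\mathbb E\,G_\theta\big((c_2-c_1)T-L\big).$$

**Lemma 4.** The function $F_\theta(L)$ is jointly continuous, $L^*$ is finite, and
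$$L^*=\max\{L:\ F_\theta(L)\le\theta\varepsilon+(1-\theta)\delta\ \text{ for all }\theta\in[0,1]\}.\tag2$$
For each $L<L^*$, some $a$ taking finitely many values has $\varepsilon(a)<\varepsilon$ and $\delta_L(a)<\delta$.

*Proof.* The function $G_\theta$ is nonincreasing. Its limit at $-\infty$ is $\min(\theta,1-\theta)$, and it tends to $0$ at $+\infty$ uniformly in $\theta$. It is $1$-Lipschitz in $\theta$. Hence its Gaussian average $F_\theta(L)$ is jointly continuous, and is strictly increasing in $L$ for $0<\theta<1$. Also $F_0=F_1=0$.

The condition in (2) holds for very negative $L$, and it fails at $\theta=\frac12$ for large $L$. So the right side of (2) is a finite number $L^\circ$.

Substituting $u=a(T)-c_1T$ gives
$$\inf_a\,[\theta\varepsilon(a)+(1-\theta)\delta_L(a)]=F_\theta(L).\tag3$$
Functions with finitely many values suffice in (3). Indeed, minimize pointwise over the first $j$ rationals and let $j\to\infty$, using left-continuity in the value of $a$. In particular $L^*\le L^\circ$.

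Now let $L<L^\circ$, so that $F_\theta(L)<\theta\varepsilon+(1-\theta)\delta$ for every $\theta$. Consider the pairs $(\varepsilon(a),\delta_L(a))$ with $a$ taking finitely many values. They form a convex set, by Lyapunov's theorem on the range of a nonatomic vector measure: use one function on a suitable set of values of $T$ and another on its complement. If this convex set missed the open quadrant $\{x<\varepsilon,\ y<\delta\}$, a separating line would contradict (3). ∎

*Proof of Proposition 2.* Let $L_0=-s_1Q^{-1}(\varepsilon)-s_2Q^{-1}(\delta)$. The constant $a_0=s_1Q^{-1}(\varepsilon)$ has $\varepsilon(a_0)=\varepsilon$ and $\delta_{L_0}(a_0)=\delta$.

For $0<\theta<1$, the value $a_0$ is almost surely not a pointwise minimizer in (3). If $\tau_2>0$, stationarity at $a_0$ is a quadratic equation in $T$, whose leading coefficient is nonzero because $c_1/\tau_1<c_2/\tau_2$. If $\tau_2=0$, the derivative at $a_0$ is negative for almost every $T$. Thus $F_\theta(L_0)<\theta\varepsilon+(1-\theta)\delta$ on all of $[0,1]$. Compactness and (2) give $L^*>L_0$.

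For the second claim, take standard normals $N_1,N_2$, jointly Gaussian and independent of $T$, with correlation $-c_1\tau_2/(c_2\tau_1)\in(-1,0)$. The union bound gives
$$\mathbb P(\tau_1N_1>u)+\mathbb P(\tau_2N_2>d-u)>\mathbb P(\tau_1N_1+\tau_2N_2>d).$$
The left side is continuous in $u$ and tends to $1$ at $\pm\infty$, so the inequality remains strict for its infimum $2G_{1/2}(d)$. The variance of $\tau_1N_1+\tau_2N_2-(c_2-c_1)T$ is $2-2c_1/c_2$. Therefore
$$\varepsilon+\delta\ge2F_{1/2}(L^*)>Q\big(-L^*/\sqrt{2-2c_1/c_2}\big).\qquad∎$$

## 4. The lattice protocol

In this section $q>0$. When $R=\infty$ we take $q=1/n$ and use public rate $R=\frac12\log(1+c_1/q)$. This changes $nC(R)$ by $O(1)$, and changes $\kappa_i,\tau_i$ by $o(1)$.

Write $\Omega=(2\pi eq)^{n/2}$. Let $E=\lambda-\zeta X$ be the quantization error, with $\zeta=1$ for the plain rule.

### 4.1 Choosing the two sublattices

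**Lemma 5.** Fix $\Lambda_1$, with minimum distance $d_{\min}$, and a rule in which $\zeta>0$ takes at most $j$ values. Let $0<r\le n$ and $\beta>0$. Let $P_1\neq P_2$ be primes larger than $2n/d_{\min}$. Define
$$\mathcal G=\{|E|^2\le nq,\ \ |\lambda|\le n,\ \ \phi_{\zeta^2c_2+q}(\lambda-\zeta Z)\le\beta\},$$
$$\eta=P_1^{-1}\,\mathbb E\,\#\{\lambda'\in\Lambda_1:|\lambda'-Y|\le r\}+\sqrt{P_1P_2\,j\,\Omega\beta}.$$
There is a chain with $|\Lambda_1/\Lambda_2|=P_1$ and $|\Lambda_2/\Lambda_3|=P_2$ whose error is at most $\mathbb P(|\lambda-Y|>r)+\eta$ and whose leakage is at most $\mathbb P(\mathcal G^c)+\eta$.

*Proof.* Choose independent, uniformly random surjective homomorphisms $f_i:\Lambda_1\to\mathbb Z/P_i$. Put $\Lambda_2=\ker f_1$ and $\Lambda_3=\ker f_1\cap\ker f_2$. The indices are as claimed because the primes are distinct. The message $S$ is a relabelling of $f_1(\lambda)$. Given $S$, the key is a relabelling of $f_2(\lambda)$.

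A nonzero lattice vector of length at most $2n$ is not in $P_i\Lambda_1$. It therefore lies in $\ker f_i$ with probability at most $1/P_i$.

If $|\lambda-Y|\le r$, Bob errs only if another lattice point within distance $r$ of $Y$ has the same value of $f_1$. Averaged over $f_1$, the probability of this is at most the first term of $\eta$.

For secrecy, let $w_z(\ell)=\mathbb P(\lambda=\ell,\ \mathcal G\mid Z=z)$. Since $\mathbf 1\{|x|^2\le nq\}\le\Omega\phi_q(x)$, each value $\zeta_0$ of $\zeta$ satisfies
$$\mathbb P(|\ell-\zeta_0X|^2\le nq\mid Z=z)\le\Omega\,\phi_{\zeta_0^2c_2+q}(\ell-\zeta_0z).$$
By the definition of $\mathcal G$, only values $\zeta_0$ for which the right side is at most $\Omega\beta$ contribute to $w_z(\ell)$. Hence $w_z(\ell)\le j\Omega\beta$.

Let $\bar w_z$ be the image of $w_z$ under $(f_1,f_2)$, and let $u_z$ be the uniform measure with the same mass. Distinct points of the support of $w_z$ collide with probability at most $1/(P_1P_2)$. So
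$$\mathbb E_f\|\bar w_z-u_z\|_2^2\le\sum_\ell w_z(\ell)^2\le j\Omega\beta,\qquad \mathbb E_f\|\bar w_z-u_z\|_1\le\sqrt{P_1P_2j\Omega\beta}.$$
By the triangle inequality, the part of the law on $\mathcal G$ contributes at most $\mathbb E_Z\|\bar w_Z-u_Z\|_1$ to the leakage. The rest contributes at most $\mathbb P(\mathcal G^c)$.

The two terms that depend on $(f_1,f_2)$ are nonnegative, and their sum has mean at most $\eta$. Fix a choice for which the sum is at most $\eta$. ∎

### 4.2 Choosing the fine lattice

Let $n\geq3$, and let $\Lambda_1$ be Haar-random with covolume $\Omega e^{-\gamma}$. Let $N_A$ count its nonzero points in a Borel set $A$ of finite positive volume. Then
$$\mathbb EN_A=\mathrm{vol}(A)\,e^\gamma/\Omega,\qquad \mathbb P(N_A=0)\le7/\mathbb EN_A.\tag4$$
The first formula is Siegel's mean value theorem [15]. For the second, Rogers' formula [16] states that, at covolume one,
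$$\operatorname{Var}N_A=\sum_{i\ge1,\ l\ne0,\ \gcd(i,l)=1}\ \int\mathbf 1_A(ix)\mathbf 1_A(lx)\,dx.$$
This is at most $\mathrm{vol}(A)\sum_{m\ge1}4m^{1-n}\le7\,\mathrm{vol}(A)$, and Chebyshev's inequality applies.

A ball of radius $\sqrt{nv}$ has volume at most $(2\pi ev)^{n/2}$, and within a factor $O(\sqrt n)$ of this bound. The part of the slab within distance $\sqrt{nq}$ of $\zeta X$ contains a cylinder of height $2\sqrt{q/n}$ and radius $\sqrt{(n-1)q}$. Its volume is therefore at least a constant times $\Omega/n$. The origin lies in the slab only if $\zeta|X|\le\sqrt{q/n}$, which has probability $O(e^{-n})$.

For $0<\gamma\le n$, (4) now gives the following bounds, averaged over $\Lambda_1$. The first is for the adaptive rule.
$$\mathbb P\big(|E|^2\notin[nqe^{-4\gamma/n},\,nq]\big)=O(ne^{-\gamma}),\tag5$$
$$\mathbb P\big(d_{\min}<\tfrac12\sqrt{nq}\big)\le2^{-n}e^\gamma,\qquad \mathbb E\,\#\{\lambda':|\lambda'-Y|\le r\}\le1+\Big(\frac{r^2}{nq}\Big)^{n/2}e^\gamma.\tag6$$

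### 4.3 Achievability in Theorem 1

We repeatedly use the following form of the central limit theorem.

**(CLT)** If $G\sim\mathcal N(0,I_n)$ and $w$ is a unit vector, the law of $\big(\langle w,G\rangle,\ (|G|^2-n)/\sqrt{2n}\big)$ does not depend on $w$, and it tends to $\mathcal N(0,I_2)$.

Fix $L<L^*$ and take $a$ from Lemma 4. Set
$$\gamma=n^{1/4},\qquad r^2=n(c_1+q)e^{-4\gamma/n},\qquad -\log\beta=\tfrac n2\log\big(2\pi e(c_2+q)\big)+\kappa_2\sqrt{n/2}\,L.$$
By Bertrand's postulate, there are distinct primes with
$$e^{nR}/4\le P_1\le e^{nR},\qquad \log P_2=nC(R)+\kappa_2\sqrt{n/2}\,L-\gamma+O(1).$$
We have $e^{2R}=(c_1+q)/q$. Hence the mean count in (6) is $o(P_1)$, and $P_1P_2\Omega\beta=O(e^{-\gamma})$.

By (5), (6) and Markov's inequality, we can fix lattices $\Lambda_1$ to which Lemma 5 applies with $\eta\to0$, and for which the probability in (5) tends to zero. The first two conditions in $\mathcal G$ then hold with probability tending to one. Moreover $|E|^2=nq+o_P(\sqrt n)$ and $\langle E,X\rangle=O_P(1)$.

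Write $W_i=c_iX+\sqrt{c_i(1-c_i)}\,G_i$, with $G_i$ standard normal and independent of $X$. We have
$$|c_iX+E|^2=n(c_i^2+q)+c_i^2\sqrt{2n}\,T_n+o_P(\sqrt n),$$
$$4c_i(1-c_i)(c_i^2+q)+2c_i^2(1-c_i)^2=2c_i^2\tau_i^2.$$
Expanding the square and using (CLT) gives
$$|W_i+E|^2=n(c_i+q)+c_i\sqrt{2n}\,(c_iT_n+N_{i,n}),\tag7$$
where the conditional law of $N_{i,n}$ given $X$ tends to $\mathcal N(0,\tau_i^2)$ in probability.

Put $A_{i,n}=c_iT_n+N_{i,n}-a(T_n)$. By Stirling's formula and Scheffé's lemma, $T_n\to T$ in total variation. Hence $A_{i,n}$ converges in law to $c_iT+\tau_iN-a(T)$, which has no atoms.

For Bob, $\lambda-Y=W_1+E+(\zeta-1)X$ and $\langle X,W_1+E\rangle=nc_1+o_P(n)$. Thus
$$|\lambda-Y|^2=r^2+c_1\sqrt{2n}\,A_{1,n}+o_P(\sqrt n),$$
so $\mathbb P(|\lambda-Y|>r)\to\varepsilon(a)<\varepsilon$.

For Eve, $\lambda-\zeta Z=\zeta W_2+E$, and (7) gives
$$|\zeta W_2+E|^2=n(\zeta^2c_2+q)+c_2\sqrt{2n}\,(c_2T_n+N_{2,n})+o_P(\sqrt n).$$
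Also $\frac n2\log\frac{\zeta^2c_2+q}{c_2+q}=-\kappa_2\sqrt{n/2}\,a(T_n)+O(1)$. Therefore
$$-\log\phi_{\zeta^2c_2+q}(\lambda-\zeta Z)=-\log\beta+\kappa_2\sqrt{n/2}\,(A_{2,n}-L)+o_P(\sqrt n),$$
so $\mathbb P(\mathcal G^c)\to\delta_L(a)<\delta$.

For large $n$, Lemma 5 gives an admissible protocol with $P_2$ keys. Letting $L\uparrow L^*$ slowly proves achievability. ∎

### 4.4 Proof of Theorem 3

Take $\zeta=1$ and fix a small $\iota>0$. Put $\gamma=gn$, with $g>0$ sufficiently small in terms of $\iota$. We claim that, except with exponentially small probability over $X$ and $\Lambda_1$,
$$n(q-\iota)\le|E|^2\le nq,\qquad|\langle E,X\rangle|\le\iota n.\tag8$$
For the adaptive rule this follows from (5) and the slab constraint.

For the plain rule, the hypothesis on $R$ says that $q<1$. We may therefore assume $nq<|X|^2<4n$. By (4), except with exponentially small probability $|E|^2\le nq$, and then $\lambda\ne0$. The vectors in the ball $|E|^2\le nq$ that violate (8) lie in a smaller ball or in one of two caps. Each of these three sets fits in a ball of squared radius $n(q-\iota^2/4)$. For small $g$, Siegel's formula shows that they are exponentially unlikely to contain $\lambda'-X$ for a nonzero lattice point $\lambda'$. This proves the claim.

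By (8) and Gaussian tail bounds, $\big||W_i+E|^2/n-(c_i+q)\big|\le4\iota$ except with exponentially small probability. Take
$$r^2=n(c_1+q+4\iota),\qquad\beta=\big(2\pi e(c_2+q)\big)^{-n/2}e^{2\iota n/(c_2+q)}.$$
Fix $\Lambda_1$ by (6) and Markov's inequality, and apply Lemma 5. It gives exponentially small error and leakage, with rates $\frac1n\log P_1$ and $\frac1n\log P_2$ that can be taken to approach $R$ and $C(R)$ as $\iota\to0$. Running the construction at a public rate slightly below $R$ meets both rate requirements.

Finally, let $\delta_n$ be the leakage and $h_2$ the binary entropy. The standard continuity bound for entropy and Jensen's inequality give
$$\log|\mathcal K|-H(K)+I(K;S,Z)=\log|\mathcal K|-H(K|S,Z)\le\delta_n\log|\mathcal K|+h_2(\delta_n).$$
This is exponentially small. ∎

## 5. The converse

**Proposition 6.** Consider protocols without a public seed, for infinitely many $n$, with errors $\varepsilon_n$ and leakages $\delta_n$. Suppose that $M=|\mathcal K|$ and $\mathcal S$ satisfy
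$$\log|\mathcal S|\le nR,\qquad\log M\ge nC(R)+\kappa_2\sqrt{n/2}\,L.\tag9$$
Then $\liminf\,[\theta\varepsilon_n+(1-\theta)\delta_n]\ge F_\theta(L)$ for every $\theta\in[0,1]$.

This implies the converse in Theorem 1. If $L>L^*$, then (2) gives a $\theta$ with $F_\theta(L)>\theta\varepsilon+(1-\theta)\delta$. Error and leakage are averages over the public seed, so the seed can be fixed without increasing their $\theta$-weighted sum. Hence no admissible protocol satisfies (9) for large $n$.

The error depends on the source only through the law of $(X,Y)$, and the leakage only through the law of $(X,Z)$. We may therefore represent the observations as follows. Put $U=(S,K)$ and $V=(X,U)$. Let $B$ be a standard Brownian motion in $\mathbb R^n$, independent of $V$, and set
$$Y_t=tX+B_t,\qquad c(t)=\frac1{1+t},\qquad W(t)=X-c(t)Y_t=c(t)(X-B_t).$$
Bob sees $Y_{t_1}$ and Eve sees $Y_{t_2}$, where $c(t_i)=c_i$, so that $0\le t_2<t_1$. Define
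$$I_t=\log\frac{P(U|X)}{P(U|Y_t)}=\log\frac{p(X|U,Y_t)}{\phi_{c(t)}(W(t))}.$$
The two expressions agree by Bayes' rule. Throughout this section, $\gamma=n^{1/4}$.

### 5.1 A threshold that depends only on Alice's data

Borell's reverse hypercontractive inequality [17] is the following. Let $G,G'$ be jointly Gaussian standard vectors with cross-covariance $\varrho I$, where $\varrho\geq0$. If $f>0$, $p'<p<1$ and $\varrho^2\le(1-p)/(1-p')$, then
$$\big\|\mathbb E[f(G)|G']\big\|_{p'}\ge\|f(G)\|_p.$$

**Lemma 7.** Let $(s,s')$ be $(t_1,t_2)$ or $(t_2,t_1)$. Let $f$ be a positive integrable function of $B_s$, and let $f'=\mathbb E[f|B_{s'}]$. With $p=\frac12(1-t_2/t_1)$ and $\beta=\|f\|_p$,
$$\mathbb P(f>\beta e^\gamma)\le e^{-p\gamma},\qquad\mathbb P(f'<\beta e^{-\gamma})\le e^{-p\gamma}.$$

*Proof.* Here $\varrho^2=t_2/t_1=1-2p\le(1-p)/(1+p)$, so $\|f'\|_{-p}\ge\beta$. (If $t_2=0$, replace $B_0$ by an independent dummy vector.) Apply Markov's inequality to $f^p$ and $(f')^{-p}$. ∎

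**Lemma 8.** There is an integrable $b=b(V)\le\log|\mathcal S|$ such that
$$\mathsf e_n=\mathbb P(I_{t_1}>b+3\gamma\mid V),\qquad\mathsf d_n=\mathbb P(I_{t_2}<b+\log M-2\gamma\mid V)$$
satisfy $\mathbb E\mathsf e_n\le\varepsilon_n+o(1)$ and $\mathbb E\mathsf d_n\le\delta_n+o(1)$.

*Proof.* The event $\{\hat K=K,\ P(K|S,Y_{t_1})<e^{-\gamma}\}$ has probability at most $e^{-\gamma}$. The event $\{P(K|S,Y_{t_2})>e^\gamma/M\}$ has probability at most $e^{-\gamma}$ under the ideal law, in which the key is uniform and independent. Hence
$$\mathbb P\big(-\log P(K|S,Y_{t_1})>\gamma\big)\le\varepsilon_n+e^{-\gamma},\qquad \mathbb P\big(-\log P(K|S,Y_{t_2})<\log M-\gamma\big)\le\delta_n+e^{-\gamma}.\tag{10}$$

Define a probability kernel by $\Pi(s|y)=\mathbb E[P(s|Y_{t_2})\mid Y_{t_1}=y]$. Conditionally on $V$, apply Lemma 7 to $f=P(S|Y_{t_2})$. Since $V-Y_{t_1}-Y_{t_2}$ is a Markov chain, $f'=\Pi(S|Y_{t_1})$. We obtain $\beta(V)\in(0,1]$ such that, with probability $1-o(1)$,
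$$P(S|Y_{t_2})\le\beta e^\gamma,\qquad\Pi(S|Y_{t_1})\ge\beta e^{-\gamma}.$$

For any kernel $\Pi'$, summing over $s$ gives $\mathbb P\big(P(S|Y_{t_1})<e^{-\gamma}\Pi'(S|Y_{t_1})\big)\le e^{-\gamma}$. Apply this to $\Pi$ and to the uniform kernel. With $b_0=\min(-\log\beta,\log|\mathcal S|)$, we get, with probability $1-o(1)$,
$$-\log P(S|Y_{t_1})\le b_0+2\gamma,\qquad-\log P(S|Y_{t_2})\ge b_0-\gamma.$$
Combine these with (10), and take $b=b_0+\log P(U|X)$. ∎

### 5.2 Reduction to a local statement

**Proposition 9.** Assume (9). Fix real numbers $y_0<y$ and $u_1,u_2$ with
$$u_1+u_2>(c_2-c_1)y-L,\tag{11}$$
and fix $p_i<\mathbb P(\tau_iN>u_i)$ for $i=1,2$. Then the probability of the $V$-measurable event
$$\mathcal E_n=\{y_0<T_n<y,\ \ \mathsf e_n<p_1,\ \ \mathsf d_n<p_2\}$$
tends to zero.

*Proof of Proposition 6 from Proposition 9.* Pass to a subsequence that attains the liminf and on which $(T_n,\mathsf e_n,\mathsf d_n)$ converges in law to some $(T,\mathsf e,\mathsf d)$. Put $d=(c_2-c_1)T-L$.

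The sets in Proposition 9 are open, so they are null for the limit law. Take their union over rational parameters. Almost surely, for all rationals with $u_1+u_2>d$,
$$\mathsf e\ge\mathbb P(\tau_1N>u_1)\quad\text{or}\quad\mathsf d\ge\mathbb P(\tau_2N>u_2).\tag{12}$$

We claim that $\theta\mathsf e+(1-\theta)\mathsf d\ge G_\theta(d')$ for every $d'>d$. If $\mathsf e=0$, then (12) forces $\mathsf d=1$. So when $\mathsf e\in\{0,1\}$, the claim follows from $G_\theta\le\min(\theta,1-\theta)$.

Otherwise write $\mathsf e=\mathbb P(\tau_1N>u)$. Choose rationals $u_1<u$ and $u_2<d'-u$ with $u_1+u_2>d$. The first alternative in (12) fails, so $\mathsf d\ge\mathbb P(\tau_2N>d'-u)$. This proves the claim.

Taking expectations and using Lemma 8, the liminf is at least $F_\theta(L')$ for every $L'<L$. Let $L'\uparrow L$. ∎

It remains to prove Proposition 9. Suppose, for a contradiction, that $\mathbb P(\mathcal E_n)$ is bounded away from zero along a subsequence.

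### 5.3 The case $R=\infty$

Bayes' rule gives $p(X|U,Y_t)=p(X|U)/f_t$, where
$$f_t=\int e^{\langle x-X,B_t\rangle-t|x-X|^2/2}\,p(x|U)\,dx.$$
Thus $I_t=H_t-\log f_t+\log p(X|U)$, where $H_t=-\log\phi_{c(t)}(W(t))$.

For each $n$, fix a value of $V$ in $\mathcal E_n$ and condition on it. Then $\mathbb E[f_{t_1}|B_{t_2}]=f_{t_2}$. By Lemma 7 there is a number $\beta'$ such that $f_{t_1}\le\beta'e^\gamma$ and $f_{t_2}\ge\beta'e^{-\gamma}$ with probability $1-o(1)$. Put $b'=b+\log\beta'-\log p(X|U)$. The definition of $\mathcal E_n$ gives
$$\mathbb P(H_{t_1}>b'+4\gamma\mid V)\le p_1+o(1),\qquad\mathbb P(H_{t_2}<b'+\log M-3\gamma\mid V)\le p_2+o(1).$$

The computation of (7), with $E=0$ and $q=0$, shows that
$$H_{t_i}=\tfrac n2\log(2\pi ec_i)+\sqrt{n/2}\,(c_iT_n+N_{i,n}).$$
Here the conditional law of $N_{i,n}$ tends to $\mathcal N(0,\tau_i^2)$, uniformly for bounded $T_n$. So for large $n$,
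$$b'+4\gamma\ge\tfrac n2\log(2\pi ec_1)+\sqrt{n/2}\,(c_1T_n+u_1),$$
$$b'+\log M-3\gamma\le\tfrac n2\log(2\pi ec_2)+\sqrt{n/2}\,(c_2T_n-u_2).$$
Subtracting and using (9) gives $L\le(c_2-c_1)y-u_1-u_2+o(1)$. This contradicts (11). ∎

### 5.4 The case $R<\infty$

We show that near-optimality forces the information densities to have Gaussian fluctuations given $V$. The following lemma then turns the quantile constraints in $\mathcal E_n$ into constraints on means.

**Lemma 10.** Let $A$ and $\mu=\mu(V)$ be integrable, with $\mathbb P(A<0|V)\le p<1$. The variables may depend on $n$, but $p$ is fixed.

(i) The negative part of $\mu$ satisfies $(1-p)\mu_-\le\mathbb E[(A-\mu)_+|V]$.

(ii) Suppose $A\le\mu+\Xi+r$, where $r\ge0$ and $\mathbb Er\to0$. Suppose $\mathbb E[\Xi^2|V]$ is bounded by a constant, and the conditional law of $\Xi$ given $V$ tends to $\mathcal N(0,\tau^2)$ in probability. If $p<\mathbb P(\tau N>u)$, then $\liminf\mathbb E\mu\ge u$.

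*Proof.* On $\{A\ge0\}$ we have $(A-\mu)_+\ge\mu_-$, which gives (i).

On $\{\mu<u\}$ we have $\mathbb P(\Xi+r<-u|V)\le\mathbb P(A<0|V)\le p$. But the left side exceeds $p$ with probability tending to one. So $\mathbb P(\mu<u)\to0$. By (i), $\mu_-\le O(1)+\mathbb E[r|V]/(1-p)$. Hence $\mathbb E(u-\mu)_+\to0$. ∎

**Step 1: conditioning.** From now on, probabilities, expectations and entropies refer to the law conditioned on $\mathcal E_n$, and $\tilde p$ denotes densities under this law. The variables $I_t$ and $b$ keep their original definitions. The process $B$ is still a Brownian motion independent of $V$. We have $|X|^2=n+O(\sqrt n)$ surely, and $\bar T:=\mathbb ET_n\in[y_0,y]$. Define
$$J_t=\log\frac{\tilde p(X|U,Y_t)}{\phi_{c(t)}(W(t))},\qquad\bar J_t=\mathbb E[J_t|V].$$
Writing $P$ for the original law, we have $e^{J_t-I_t}=1/P(\mathcal E_n|U,Y_t)$. The conditioned mean of this ratio is at most $1/P(\mathcal E_n)$. Hence
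$$J_t\ge I_t,\qquad\mathbb E(J_t-I_t)=O(1).\tag{13}$$
Both variables are integrable, since $U$ takes finitely many values.

Let $\mathcal F_t=\sigma(U,\ Y_s:s\le t)$, and put
$$m_t=\mathbb E[X|\mathcal F_t]=\mathbb E[X|U,Y_t],\qquad e_t=X-m_t,\qquad v_t=m_t-c(t)Y_t=W(t)-e_t.$$
Then $|m_t|$ and $|e_t|$ are surely $O(\sqrt n)$, and $\mathbb E|v_t|^2=O(n)$. The process $(1+t)v_t=(1+t)m_t-Y_t$ is an $\mathcal F_t$-martingale, because $\mathbb E[Y_t-Y_s|\mathcal F_s]=(t-s)m_s$.

By Bayes' rule,
$$J_t=J_0-\log\frac{\int e^{\langle x,Y_t\rangle-t|x|^2/2}\,\tilde p(x|U)\,dx}{\int e^{\langle x,Y_t\rangle-t|x|^2/2}\,\phi_1(x)\,dx}.$$
Differentiation at fixed $V$, and Itô's formula, give respectively
$$\nabla_{B_t}J_t=-v_t,\qquad dJ_t=-\langle v_t,d\tilde B_t\rangle-\tfrac12|v_t|^2dt.\tag{14}$$
Here $\tilde B_t=Y_t-\int_0^tm_s\,ds$ is the innovation Brownian motion. The Gaussian Poincaré inequality $\operatorname{Var}f(B_t)\le t\,\mathbb E|\nabla f(B_t)|^2$, applied given $V$, yields
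$$\mathbb E(J_t-\bar J_t)^2=O(n)\qquad(t\le t_1).\tag{15}$$

**Step 2: an exact entropy identity.** Put
$$k=1+\frac1q,\qquad\rho(t)=\frac12\log\frac{t+k}{t+1},\qquad\nu(t)=-2\rho'(t)=\frac1{1+t}-\frac1{t+k}.$$
Then $\rho(t_1)=R$, $\rho(t_2)=R+C(R)$, and $t_i+k=1/(q\kappa_i)$. Define
$$\psi(t)=h(X|U,Y_t)-\frac n2\log\frac{2\pi e}{t+k}.$$
Since $\mathbb E|W(t)|^2=c(t)^2(n+nt+\sqrt{2n}\,\bar T)$, we have
$$\mathbb EJ_t=n\rho(t)+c(t)\sqrt{n/2}\;\bar T-\psi(t).\tag{16}$$

Now set
$$g(t)=(t+k)^2\,\mathbb E|e_t|^2-n(t+k),\qquad\xi_t=(t+k)e_t+B_t=kX+Y_t-(t+k)m_t.$$
For $s<t$, the difference $\xi_s-\xi_t$ is $\mathcal F_t$-measurable, so it is orthogonal to $e_t$ in $L^2$. Also
$$(\xi_s-\xi_t)+(t+k)e_t=(s+k)e_s-(B_t-B_s),$$
and the two terms on the right are independent. Taking mean squares gives $\mathbb E|\xi_s-\xi_t|^2=g(s)-g(t)$. In particular,
$$\Delta(s):=\mathbb E|\xi_s-\xi_{t_1}|^2=g(s)-g(t_1)$$
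is nonnegative and nonincreasing for $s\le t_1$.

Let $D\ge0$ be the relative entropy of the law of $(U,Y_{t_1},X)$ with respect to the *reference law*, in which $X$ is resampled from $\mathcal N(m_{t_1},I/(t_1+k))$. Direct computation gives
$$D=\frac{g(t_1)}{2(t_1+k)}-\psi(t_1).$$
The I-MMSE identity [18] states that $\frac d{dt}h(X|U,Y_t)=-\frac12\mathbb E|e_t|^2$. Equivalently, $\psi'(t)=-g(t)/(2(t+k)^2)$. Integrate this, writing $g=g(t_1)+\Delta$ and eliminating $g(t_1)$ by the formula for $D$. For $t\le t_1$ we obtain
$$\psi(t)=\frac{t_1+k}{t+k}\,\psi(t_1)+\frac{t_1-t}{t+k}\,D+\int_t^{t_1}\frac{\Delta(s)}{2(s+k)^2}\,ds.\tag{17}$$

**Step 3: the last two terms of (17) are small.** Define
$$A_1=\frac{b+3\gamma-I_{t_1}}{\kappa_1\sqrt{n/2}},\qquad A_2=\frac{I_{t_2}-b-\log M+2\gamma}{\kappa_2\sqrt{n/2}},\qquad\bar b=nR-\mathbb Eb\ge0.$$
By the definition of $\mathcal E_n$, we have $\mathbb P(A_i<0|V)\le p_i<1$.

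Let $\mu_i$ be $A_i$ with $I_{t_i}$ replaced by $\bar J_{t_i}$. Lemma 10(i), (13) and (15) give $\mathbb E\mu_i\ge-O(1)$. By (9) and (16), this implies
$$\psi(t_1)\ge\bar b-O(\sqrt n),\qquad\psi(t_2)\le\bar b+O(\sqrt n).$$
Insert these into (17) at $t=t_2$. Since $\bar b\ge0$, both $D$ and $\int_{t_2}^{t_1}\Delta$ are $O(\sqrt n)$. As $\Delta$ is nonincreasing,
$$D=O(\sqrt n),\qquad\Delta(t)\le\frac{O(\sqrt n)}{t-t_2}\qquad(t_2<t\le t_1).\tag{18}$$

**Step 4: the gradient is almost affine.** Let $\bar\xi=\mathbb E[\xi_{t_1}|V]=(t_1+k)\mathbb E[e_{t_1}|V]$. Its norm is surely $O(\sqrt n)$.

Take $s=(t_1+t_2)/2$. Given $V$, the vector $\xi_s$ is a function of $B_s$, and $\xi_{t_1}$ is a function of $B_{t_1}$. The Hermite expansion gives $\operatorname{Var}\mathbb E[f(B_{t_1})|B_s]\le(s/t_1)\operatorname{Var}f(B_{t_1})$ for square-integrable $f$. Therefore
$$\Delta(s)\ge\mathbb E\big|\xi_{t_1}-\mathbb E[\xi_{t_1}|V,B_s]\big|^2\ge(1-s/t_1)\,\mathbb E|\xi_{t_1}-\bar\xi|^2.$$
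With (18) and the triangle inequality, this gives
$$\mathbb E|\xi_t-\bar\xi|^2\le\frac{O(\sqrt n)}{t-t_2}\qquad(t_2<t\le t_1).\tag{19}$$
From $v_t=W(t)-e_t$ we have the decomposition
$$v_t=\alpha_t-\nu(t)B_t-\frac{\xi_t-\bar\xi}{t+k},\qquad\alpha_t:=c(t)X-\frac{\bar\xi}{t+k},\tag{20}$$
in which $\alpha_t$ depends only on $V$.

We next find the length of $\alpha_t$. Under the reference law, $|e_{t_1}|^2/n$ and $\langle e_{t_1},m_{t_1}\rangle/n$ deviate from $1/(t_1+k)$ and $0$ by a fixed amount only with exponentially small probability. Data processing gives, for every event $\mathcal A$,
$$\mathbb P(\mathcal A)\le\frac{D+\log2}{\log(1/\mathbb P_{\rm ref}(\mathcal A))}.$$
Since $D=o(n)$, both $|e_{t_1}|^2/n$ and $\langle e_{t_1},X\rangle/n$ tend to $1/(t_1+k)$ in probability.

By (19), $(t_1+k)e_{t_1}=\bar\xi-B_{t_1}$ up to a vector of norm $o_P(\sqrt n)$. Since $B$ is independent of $V$, it follows that $|\bar\xi|^2/n\to k$ and $\langle\bar\xi,X\rangle/n\to1$ in probability. So, in probability and uniformly in $t\in[t_2,t_1]$,
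$$\frac{|\alpha_t|^2}n\ \longrightarrow\ c(t)^2-\frac{2c(t)}{t+k}+\frac k{(t+k)^2}=\nu(t)-t\nu(t)^2.\tag{21}$$

**Step 5: Gaussian fluctuations.** Define $r_t$ by
$$J_t=\bar J_t+\Xi_t+r_t,\qquad\Xi_t=-\langle\alpha_t,B_t\rangle+\tfrac12\nu(t)\big(|B_t|^2-nt\big).$$
Given $V$, the remainder $r_t$ has mean zero. By (14) and (20), its gradient in $B_t$ is $(\xi_t-\bar\xi)/(t+k)$. The Poincaré inequality and (19) give
$$\mathbb Er_t^2\le\frac{O(\sqrt n)}{t-t_2}.\tag{22}$$

The conditional variance of $\Xi_t$ is $t|\alpha_t|^2+nt^2\nu(t)^2/2$, which is surely $O(n)$. By (21), this variance divided by $n$ tends to $t\nu-t^2\nu^2/2$. Since $t_i\nu(t_i)=c_i(1-c_i)/(c_i+q)$,
$$t_i\nu(t_i)-\tfrac12t_i^2\nu(t_i)^2=\tfrac12\kappa_i^2\tau_i^2.$$
By (CLT), whenever $t=t(n)\to t_i$, the conditional law of $\Xi_t/(\kappa_i\sqrt{n/2})$ tends to $\mathcal N(0,\tau_i^2)$ in probability.

**Step 6: Eve's endpoint.** The bound (22) is not available at $t_2$, so we compare $t_2$ with a slightly later time.

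Let $t''=t_2+n^{-1/4}$. By (19)–(21), $|v_{t''}|^2/n\to\nu(t_2)$ in $L^1$. For $t\le t''$, the martingale property and Jensen's inequality give
$$|v_t|^2\le\Big(\frac{1+t''}{1+t}\Big)^2\,\mathbb E\big[|v_{t''}|^2\,\big|\,\mathcal F_t\big].$$
Hence
$$\chi_n:=\sup_{t_2\le t\le t''}\mathbb E\big(|v_t|^2/n-\nu(t)\big)_+\longrightarrow0.$$

Choose $\omega_n\to\infty$ with $\omega_n\le n^{1/4}$ and $\omega_n\chi_n\to0$, and set $t'=t_2+\omega_n/\sqrt n$. Integrate (14) over $[t_2,t']$. The stochastic integral has variance $O(\omega_n\sqrt n)=o(n)$. Since $\rho'=-\nu/2$,
$$\mathbb E\big(J_{t_2}-J_{t'}-n\rho(t_2)+n\rho(t')\big)_+\le\tfrac12\omega_n\chi_n\sqrt n+o(\sqrt n)=o(\sqrt n).$$
By (22), $\mathbb Er_{t'}^2=O(n/\omega_n)=o(n)$. Together with (13), this shows that
$$I_{t_2}\le\bar J_{t'}+n\rho(t_2)-n\rho(t')+\Xi_{t'}+r',\qquad r'\ge0,\quad\mathbb Er'=o(\sqrt n).\tag{23}$$

**Step 7: conclusion.** Apply Lemma 10(ii) to $A_1$, using (13) and Step 5 at $t=t_1$. It gives $\mathbb Eb-\mathbb EJ_{t_1}\ge\kappa_1\sqrt{n/2}\,u_1-o(\sqrt n)$. By (16),
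$$\psi(t_1)\ge\bar b+\sqrt{n/2}\,(c_1\bar T+\kappa_1u_1)-o(\sqrt n).$$

Apply Lemma 10(ii) to $A_2$, using (23) and Step 5 at $t=t'$. It gives
$$\mathbb EJ_{t'}+n\rho(t_2)-n\rho(t')-\mathbb Eb-\log M\ge\kappa_2\sqrt{n/2}\,u_2-o(\sqrt n).$$
By (9) and (16),
$$\psi(t')\le\bar b+\sqrt{n/2}\,(c_2\bar T-\kappa_2u_2-\kappa_2L)+o(\sqrt n).$$

By (17), $\psi(t')\ge\frac{t_1+k}{t'+k}\psi(t_1)$. The factor is at least $1$ and tends to $\kappa_2/\kappa_1$. Since $\bar b\ge0$, we conclude that
$$\frac{\kappa_2}{\kappa_1}(c_1\bar T+\kappa_1u_1)\le c_2\bar T-\kappa_2u_2-\kappa_2L+o(1).$$
Divide by $\kappa_2$ and use $c_i/\kappa_i=c_i+q$:
$$u_1+u_2\le(c_2-c_1)\bar T-L+o(1)\le(c_2-c_1)y-L+o(1).$$
This contradicts (11). Proposition 9 follows, and the proof of Theorem 1 is complete. ∎

## References

1. C. Ling, L. Luzzi, M. R. Bloch, "Secret key generation from Gaussian sources using lattice hashing," ISIT 2013; arXiv:1306.5299.
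2. S. Watanabe, Y. Oohama, "Secret key agreement from correlated Gaussian sources by rate limited public communication," *IEICE Trans. Fundamentals*, 2010; arXiv:1001.3705.
3. L. Luzzi, C. Ling, M. R. Bloch, "Optimal rate-limited secret key generation from Gaussian sources using lattices," *IEEE Trans. Inf. Theory*, 2023; arXiv:2206.10443.
4. M. Hayashi, H. Tyagi, S. Watanabe, "Secret key agreement: general capacity and second-order asymptotics," *IEEE Trans. Inf. Theory*, 2016; arXiv:1411.0735.
5. M. M. Wilde, "Convex splitting by binary quantum hypothesis testing," arXiv:2611.25496.
6. H. Hentilä, Y. Y. Shkel, V. Koivunen, "Communication-constrained secret key generation: second-order bounds," *IEEE Trans. Inf. Theory*, 2024.
7. D. Cao, "Second-order image characterization with distortion and secrecy," arXiv:2610.09472.
8. X. Li, C. T. Li, "New second-order achievability bounds for coding with side information via type deviation convergence," arXiv:2510.20241.
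9. R. Impagliazzo, L. Levin, M. Luby, "Pseudo-random generation from one-way functions," STOC 1989.
10. J. Liu, R. van Handel, S. Verdú, "Second-order converses via reverse hypercontractivity," *Math. Stat. Learn.* 2, 2019.
11. Y. Polyanskiy, S. Verdú, "Empirical distribution of good channel codes with nonvanishing error probability," *IEEE Trans. Inf. Theory*, 2014.
12. S. L. Fong, V. Y. F. Tan, "A proof of the strong converse theorem for Gaussian broadcast channels via the Gaussian Poincaré inequality," *IEEE Trans. Inf. Theory*, 2017.
13. V. Y. F. Tan, "Second-order asymptotics for the scalar Gaussian broadcast channel," arXiv:2611.01583.
14. R. Eldan, D. Mikulincer, "Stability of the Shannon–Stam inequality via the Föllmer process," *Probab. Theory Related Fields*, 2020.
15. C. L. Siegel, "A mean value theorem in geometry of numbers," *Ann. of Math.* 46, 1945.
16. C. A. Rogers, "Mean values over the space of lattices," *Acta Math.* 94, 1955.
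17. C. Borell, "Positivity improving operators and hypercontractivity," *Math. Z.* 180, 1982.
18. D. Guo, S. Shamai, S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.
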